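# Exact ferromagnetic boundary and a droplet phase of constrained dipolar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of dipolar bosons with a three-body hard-core constraint, keeping the entire attractive $1/r^3$ interaction. For $-4.75\le U/t\le1$ we prove that the boundary of the ferromagnetic phase is exactly the line $-\Lambda=(8t+U)/[4\zeta(3)]$. Contrary to the known unit-filling phase diagram, crossing this line does not lead to the uniform superfluid. It leads to an additional phase, in which a partially polarized, self-bound droplet coexists with the vacuum. We derive the exact leading behavior of the droplet's density and binding energy, and the resulting density profile in a harmonic trap.

## I. Introduction

Magnetic atoms and polar molecules in optical lattices realize Hubbard models with long-range interactions of either sign. In one dimension, dipolar repulsion supports density waves and a Haldane insulator with hidden order [1,2].

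Fast three-body losses provide a further handle. They suppress triple occupancy [3] and make the attractive regime stable. The constrained gas has bound dimers and di-holes, and it lacks particle-hole symmetry [4]. Dalmonte, Di Dio, Barbiero and Ortolani [5] studied the constrained dipolar chain at unit filling with the density matrix renormalization group (DMRG). They concluded that its phases and transitions are those of the spin-1 $\lambda$–$D$ model [6], up to quantitative shifts. In particular, their uniform superfluid (SF) collapses directly into a ferromagnetic phase (FP) along a numerically determined line.

The closest later work is by Morera et al. [7]. Using perturbation theory and DMRG, they found a liquid between the gas and a self-bound Mott insulator for dipolar bosons with strong on-site repulsion. Related liquids have been found numerically on frustrated lattices [8]. Ferromagnetic boundaries of long-range spin-1 chains have been obtained from spin waves and DMRG [9]. These works concern other Hamiltonians and do not prove their phase boundaries. The rigorous dilute-gas expansion of Ref. [10] assumes repulsive, finite-range potentials.

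Here we determine the ferromagnetic boundary of the model of Ref. [5] exactly over a wide range of $U$, and prove that a phase is missing from its diagram. The main difficulty is that a one-hole calculation gives only a necessary condition for the FP. Holes attract each other at all distances, so a many-hole bound state or a first-order transition could intervene first. We exclude both with an operator inequality valid for every particle number.

Section II introduces the Hamiltonian, and Sec. III treats the homogeneous chain and the strong coupling regime. Section IV adds the trap and Sec. V concludes. Three lemmas are proved in the appendices.

## II. Bosonic Hamiltonian and ferromagnetic energy

The homogeneous model of Ref. [5] is

$$
\mathcal H=-t\sum_i(b_i^\dagger b_{i+1}+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)+\Lambda\sum_{i<j}\frac{n_in_j}{(j-i)^3},\tag{1}
$$

with $n_i\in\{0,1,2\}$. In spin language $S^z_i=1-n_i$. We take $\Lambda<0$, set $t=1$, and define

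$$
V=-\Lambda,\quad v_r=\frac V{r^3},\quad w=\sum_{r\ge1} v_r=\zeta(3)V,\quad u=-\frac U2,\quad \delta=4-u-2w .
$$

Subtracting the energy of the fully packed state gives $\mathcal H=K-(u+2w)N$, where

$$
K=-\sum_i(b_i^\dagger b_{i+1}+{\rm h.c.})+uN_1+\sum_{i<j}v_{j-i}\,q_{ij},\qquad q_{ij}=n_i+n_j-n_in_j\ge0 .\tag{2}
$$

Here $N_m$ counts the sites with $n_i=m$, and the sums run over $\mathbb Z$. We call a singly occupied site a *hole*. The open chain $K_L$ is the restriction of $K$ to configurations that vanish outside $[1,L]$. Since $\sum_r rv_r<\infty$, $K$ is also defined on all configurations that are identically 0 or identically 2 near each end of $\mathbb Z$. We call these *admissible*.

We write $K=K_c-\delta N_1$, where $K_c$ is the operator at $\delta=0$ with the same $w$. Throughout, $C$ denotes constants independent of $\delta$, $N$ and $L$.

*Cutting the chain.* For $\alpha=0,2$, let $K^\alpha_<$ be $K$ with all sites $i>x$ frozen at $n_i=\alpha$. Let $K^\alpha_>$ be $K$ with all sites $i\le x$ frozen instead. Then

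$$
K=K^\alpha_<+K^\alpha_>-(b_x^\dagger b_{x+1}+{\rm h.c.})-\sum_{i\le x<j}v_{j-i}\,|n_i-\alpha|\,|n_j-\alpha| .\tag{3}
$$

The last sum lies between 0 and $C$. It is at most $C/R$ if $n_i=\alpha$ within distance $R$ of the cut. In particular, joining two states of definite particle number gives at most the sum of their energies.

*Thermodynamic limit.* Let $E_N$ be the bottom of the $N$-particle spectrum of $K$ on $\mathbb Z$. By the joining property, the binding energy and the pressure

$$
\varepsilon=-\inf_N\frac{E_N}N\ge0,\qquad p(\mu)=\sup_L\frac{-\min{\rm spec}(K_L-\mu N)}{L}
$$

are also the limits for $N\to\infty$ and $L\to\infty$. The function $p$ is convex and vanishes exactly for $\mu\le-\varepsilon$. Its Legendre transform is the ground-state energy density $e(\rho)$. Hence

$$
e(\rho)=-\varepsilon\rho\quad\text{for }0\le\rho\le\rho_*,\qquad \rho_*:=p'(-\varepsilon+0).\tag{4}
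$$

As in Ref. [5], the FP is the region where the unit-filling energy equals that of a fully packed block beside the vacuum, that is, $e(1)=0$. Since $e$ is convex and $e(0)=e(2)=0$, this is equivalent to $\varepsilon=0$.

## III. Homogeneous phase diagram

The main results are the following.

**Theorem 1.** *For $-19/4\le U/t\le1$, the system is in the FP if and only if*

$$
-\Lambda\ \ge\ \frac{8t+U}{4\zeta(3)} .\tag{5}
$$

The boundary is the line $\delta=0$, and this segment of it corresponds to $13/16\le w\le9/4$.

**Theorem 2.** *There is $\delta_0>0$ such that the following holds for $13/16\le w\le9/4$ and $0<\delta<\delta_0$.*

*(i) The vacuum coexists with a phase of density $\rho_*\in(1,2)$. As $\delta\to0$, uniformly in $w$,*

$$
\varepsilon=\frac{\delta^{3/2}}{3\sqrt2\,\pi}\,[1+o(1)],\qquad \rho_*=2-\frac1\pi\sqrt{\frac\delta2}\,[1+o(1)] .\tag{6}
$$

*(ii) Every sequence of unit-filling ground states with $L\to\infty$ is phase separated. The occupied sites, together with the empty stretches of bounded length, have a mean density with the same asymptotics as $\rho_*$. The rest of the chain, almost half of it, consists of empty stretches whose length diverges with $L$.*

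In (ii), "bounded" means shorter than $R$, with $L\to\infty$ taken before $R\to\infty$.

We call this the droplet phase. Its origin is the broken particle-hole symmetry. A hole in the packed state hops with amplitude $2t$ and has minimal energy $-\delta$. A particle in the vacuum hops with amplitude $t$ and has minimal energy $2t-\delta$. At $\delta=0$ the packed domain therefore melts while the vacuum stays stable. In the $\lambda$–$D$ model, spin reversal forces both domains to become unstable together.

To state the basic inequality, let $d_1,d_2,\dots$ be the distances between consecutive holes. Call the bond $(x,x+1)$ a *defect* if $n_x+n_{x+1}\in\{1,2\}$, and let $N_{\rm d}$ count defects. The kinetic energy of a hole on this bond is

$$
T_x=2\,(|12\rangle-|21\rangle)(\langle12|-\langle21|).
$$

Let $I_x=1$ if there is no hole on the $r_0$ sites on either side of the bond, and $I_x=0$ otherwise.

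**Lemma 1.** *For each $\eta\in(0,1)$ there are $r_0$ and $c>0$ such that, for $13/16\le w\le9/4$ and on all admissible configurations,*

$$
K_c\ \ge\ (1-\eta)\sum_xI_xT_x+cN_{\rm d}+c\sum_jd_j^{-2}.\tag{7}
$$

Appendix A proves this by combining a bond decomposition in the manner of Anderson [11] with the completion of squares that underlies Hardy's inequality.

### Boundary of the ferromagnetic phase

By Lemma 1, $K\ge0$ on the line $\delta=0$. Increasing $V$ at fixed $U$ increases $K$, because $q_{ij}\ge0$. Thus (5) implies $\varepsilon=0$.

For the converse, take trial states with no empty site inside $[1,L]$. The holes are then hard-core particles with hopping 2, on-site energy $4-\delta$, and a mutual attraction that only lowers the energy. A Jordan–Wigner Fermi sea [12] gives

$$
p(\mu)\ge2\mu+\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\big[\delta-\mu-4(1-\cos q)\big]_+ .\tag{8}
$$

If $\delta>0$, then $p(0)>0$ and so $\varepsilon>0$. This proves Theorem 1. ∎

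The proof of Lemma 1 uses only $v_1=V$ and $0\le v_r\le V/r^3$. For any such tail with $13/16\le\zeta(3)V\le9/4$, the FP is therefore the region $u+2\sum_rv_r\ge4$. This includes the five-neighbor truncation used in Ref. [5].

### Equation of state

The trial state above is asymptotically optimal. Put $\gamma=\sqrt2/(3\pi)$.

**Lemma 2.** *For finitely many particles, as $\Delta\to0^+$ and uniformly in $13/16\le w\le9/4$,*

$$
K_c-\Delta N_1\ge-[1+o(1)]\,\gamma\Delta^{3/2}(N_1+N_2).
$$

We have the identity

$$
K-\mu N=K_c-(\delta-\mu)N_1-2\mu(N_1+N_2).
$$

Lemma 2 and Eq. (8) therefore give, as $\delta-\mu\to0^+$,

$$
p(\mu)=\max\big\{0,\ 2\mu+\gamma(\delta-\mu)^{3/2}[1+o(1)]\big\}.\tag{9}
$$

By Lemma 1, $p(\mu)=2\mu$ exactly for $\mu\ge\delta\ge0$. Locating the point where (9) becomes positive gives $\varepsilon=\frac12\gamma\delta^{3/2}[1+o(1)]$, which is the first formula in (6).

Call a sequence of states *optimal* if $N\to\infty$ and $\langle K\rangle/N\to-\varepsilon$. Passing to a subsequence, let $\xi=\lim\langle N_1\rangle/N$. Evaluating the Hamiltonian at another value $\delta'$ in the same states gives

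$$
(\delta'-\delta)\,\xi\le\varepsilon(\delta')-\varepsilon(\delta).
$$

Take $\delta'=(1\pm\eta)\delta$, let $\delta\to0$, and then let $\eta\to0$. Every optimal sequence then satisfies

$$
\xi=\frac1{2\pi}\sqrt{\frac\delta2}\,[1+o(1)].\tag{10}
$$

### Droplet–vacuum coexistence

Equation (9) alone does not imply phase separation. The particles could still form a uniform gas of large but finite clusters. We rule this out by showing that every cluster pays a surface energy.

**Lemma 3.** *There are $\sigma,\delta_0>0$ such that $E_N+\varepsilon N\ge\sigma$ for all $N\ge1$, $13/16\le w\le9/4$ and $0<\delta<\delta_0$.*

We use the IMS localization formula [13]. Let $-J(n,n')$ be the hopping matrix elements, and let $f_a$ be real functions of the configuration with $\sum_af_a^2=1$. Then

$$
\sum_a\langle f_a\psi|K|f_a\psi\rangle-\langle\psi|K|\psi\rangle=\sum_{n,n'}J(n,n')\Big[1-\sum_af_a(n)f_a(n')\Big]\overline{\psi(n)}\,\psi(n').\tag{11}
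$$

Order the particles as $x_1\le\dots\le x_N$ and let $s_j=x_{j+1}-x_j$. Let $Y_R$ count the spacings with $s_j\ge R$. For an optimal sequence, pass to a subsequence on which all the limits $y_R=\lim\langle Y_R\rangle/N$ exist.

*Long spacings are rare.* Let $\phi(s)$ rise linearly from 0 at $s\le R$ to $\pi/2$ at $s\ge2R$. For each set $S$ of labels define

$$
f_S=\prod_{j\in S}\sin\phi(s_j)\prod_{j\notin S}\cos\phi(s_j).
$$

Then $\sum_Sf_S(n)f_S(n')=\prod_j\cos[\phi(s_j)-\phi(s_j')]$. A hop changes at most two spacings, each by one. The error (11) is therefore at most $CR^{-2}\langle Y_R\rangle$.

On the support of $f_S$, the particles form $|S|+1$ groups separated by more than $R$. The attraction between the groups is at most $C|S|/R$. Lemma 3, applied to each group, gives $K+\varepsilon N\ge\sigma|S|/2$ there once $R$ is large. Since $\sum_S|S|f_S^2=\sum_j\sin^2\phi(s_j)\ge Y_{2R}$, we obtain

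$$
\frac\sigma2\langle Y_{2R}\rangle\le\langle K+\varepsilon N\rangle+\frac C{R^2}\langle Y_R\rangle .
$$

Hence $y_{2R}\le y_R/4$ for $R\ge R_0$, with $R_0$ independent of $\delta$. As $y_R$ is nonincreasing, $\sum_{R\ge2}y_R\le Cy_2$.

Each spacing $s_j\ge2$ begins with a defect. Lemma 1 thus gives $cY_2\le K+\delta N_1$, so $y_2\le C\delta\xi$.

The number of occupied sites is $(N+N_1)/2$, and a spacing $s\ge2$ contains $s-1$ empty sites. The length per particle of the occupied sites and bounded empty stretches is consequently

$$
\ell=\frac{1+\xi}2+\sum_{R\ge2}y_R=\frac{1+\xi}{2}+O(\delta\xi).\tag{12}
$$

By (10), $1/\ell=2-\pi^{-1}\sqrt{\delta/2}\,[1+o(1)]$.

*Lower bound on $\rho_*$.* Split each configuration into clusters at the spacings larger than $R$. Delete from $K$ the hops that move $x_1$ or $x_N$, and those that change a spacing which exceeds $R$ before or after the hop. By the Schur test, the deleted part is bounded by $C(1+Y_R)$.

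The remaining operator conserves the interval spanned by each cluster. In each block it is a restriction of a sum of open-chain Hamiltonians, minus an attraction of at most $CY_R$. The definition of $p$, applied to each interval, gives

$$
K-\mu N+p(\mu)\,\mathcal L_R\ge-C(1+Y_R),
$$

where $\mathcal L_R$ is the total length of the intervals. Evaluate this in an optimal sequence, divide by $N$, and let $N\to\infty$ and then $R\to\infty$. For $\mu>-\varepsilon$ the result is $p(\mu)\ge(\mu+\varepsilon)/\ell$. Therefore $\rho_*\ge1/\ell$.

*Upper bound on $\rho_*$.* Take ground states of $K_L-\mu N$, with $L\to\infty$ and then $\mu\downarrow-\varepsilon$ through points where $p$ is differentiable. A diagonal sequence has density tending to $\rho_*>0$ and is optimal. Since $L\ge(N+N_1)/2$, we get $\rho_*\le2/(1+\xi)$.

Together with (10), the two bounds prove part (i), after decreasing $\delta_0$ if necessary. Because $\rho_*>1$, Eq. (4) shows that unit-filling ground states form an optimal sequence. Part (ii) then follows from (12). ∎

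The numerical criterion of Ref. [5] compares the ground-state energy with the ferromagnetic value. It detects where $\varepsilon$ vanishes, but cannot distinguish a droplet from a uniform superfluid.

### Strong coupling regime

The straight boundary cannot continue to arbitrarily negative $U$, because holes eventually bind. Consider two holes with zero total momentum in the packed state. Give them amplitude $z^{r-1}$ at distance $r\ge1$, with $0<z<1$, and give amplitude $\psi_0$ to a single empty site. The unnormalized energy per unit length is

$$
4w\psi_0^2-4\sqrt2\,\psi_0+\frac{8-2\delta-8z}{1-z^2}-\sum_{r\ge1}v_rz^{2r-2}.
$$

If this is negative, so is the energy of some finite wave packet. Joining copies of the packet by Eq. (3) then gives $\varepsilon>0$. Minimizing over $\psi_0$, we find that the FP requires

$$
\frac{8-2\delta-8z}{1-z^2}\ge\frac2w+\sum_{r\ge1}v_rz^{2r-2}\qquad(0<z<1).\tag{13}
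$$

At $\delta=0$, the limit $z\to1$ gives $w+2/w\le4$. The line (5) therefore fails to be the boundary for $U<-4\sqrt2\,t\simeq-5.66\,t$. Theorem 1 thus covers more than four fifths of the range of negative $U$ in which it could hold.

At $U=-10$, $V=0.185$ and $z=7/16$, the left side of (13) is below $9.14$ and the right side is above $9.17$. Hence the FP requires $-\Lambda>0.185$. The estimate $-\Lambda\simeq0.175$ quoted in Ref. [5] is too small, with or without the five-neighbor truncation.

## IV. Effect of a trapping potential

Consider ground states of

$$
K_L-\mu N+k\sum_i(i-L/2)^2n_i ,
$$

and introduce the coordinate $X=\sqrt k\,(i-L/2)$.

**Theorem 3.** *Under the hypotheses of Theorem 2, let $k\to0$ with $L\sqrt k$ fixed. The density converges weakly to $\rho(X)=p'(\mu-X^2)$, and*

$$
\begin{cases}
\rho(X)=2,& X^2<\mu-\delta,\\
\rho_*\le\rho(X)<2,& \mu-\delta<X^2<\mu+\varepsilon,\\
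\rho(X)=0,& X^2>\mu+\varepsilon .
\end{cases}\tag{14}
$$

*Proof.* Add a source $-s\sum_i\varphi(X_i)n_i$ with $\varphi$ continuous, and cut the chain into blocks of about $k^{-1/4}$ sites. By (3), each cut changes the energy by at most $C$. The variation of the potential within a block tends to zero. Therefore $\sqrt k$ times the ground-state energy tends to

$$
-\int p\big(\mu-X^2+s\varphi(X)\big)\,dX .
$$

The convex function $p$ is differentiable outside a countable set, so this limit is differentiable at $s=0$. The energy is concave in $s$, so the derivatives converge as well. This gives $\rho(X)$.

Equation (14) now follows from convexity and three facts established above. First, $p=0$ below $-\varepsilon$, and its slope jumps there to $\rho_*$. Second, $p(\mu)>2\mu$ for $\mu<\delta$, by (8). Third, $p(\mu)=2\mu$ for $\mu\ge\delta$. ∎

For $\mu>\delta$, the cloud has a ferromagnetic core of exactly known radius, surrounded by a compressible shell. At the inner edge of the shell, differentiating (9) by convexity gives the Pokrovsky–Talapov law [14]

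$$
2-\rho(X)\simeq\frac1\pi\sqrt{\frac{X^2-\mu+\delta}{2}} .
$$

At the outer edge the density jumps from $\rho_*$ to zero. No macroscopic region of unit density forms, whatever the value of $\mu$.

## V. Conclusions

For $-4.75\le U/t\le1$, the ferromagnetic boundary of the constrained dipolar chain is exactly the line (5). A droplet phase lies next to it, so the correspondence with the $\lambda$–$D$ model fails qualitatively on the attractive side. The phase can be recognized in a trap by a sharp edge whose density lies strictly between 1 and 2.

Three questions remain open. We have not estimated $\delta_0$, and so have not located the transition from the droplet to the uniform SF. We have not determined the decay of correlations inside the droplet. Finally, the exact ferromagnetic boundary for $U/t<-4.75$ is unknown, although it must leave the straight line no later than $U/t=-4\sqrt2$.

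## Appendix A: Proof of Lemma 1

*Reduction to consecutive holes.* Let $\chi_i=n_i(2-n_i)$ indicate a hole. Let $\omega_{ij}=1$ if $\{n_i,n_j\}=\{0,2\}$, and $\omega_{ij}=0$ otherwise. Then

$$
q_{ij}=\chi_i+\chi_j-\chi_i\chi_j+2\omega_{ij}.
$$

We discard $\omega_{ij}$ for $j-i\ge2$. By convexity,

$$
(d_j+\dots+d_{j+m-1})^{-3}\le m^{-4}\,(d_j^{-3}+\dots+d_{j+m-1}^{-3}).
$$

Summing over $j$ and $m$ bounds the total attraction between holes by $w\sum_jd_j^{-3}$. Since $u+2w=4$ in $K_c$,

$$
K_c\ge\sum_xh_x-w\sum_jd_j^{-3},\qquad h_x=-(b_x^\dagger b_{x+1}+{\rm h.c.})+2(\chi_x+\chi_{x+1})+2V\omega_{x,x+1}.\tag{A1}
$$

The operator $h_x$ vanishes on $|00\rangle$ and $|22\rangle$. It equals $T_x$ on the span of $|12\rangle$ and $|21\rangle$, whose projector we call $\Pi_x$.

*Completing the square.* For a small $\kappa>0$, set

$$
g(d)=\frac{3w}{10\,(d+\frac12)^2}+\frac\kappa d,\qquad
\theta(d)=\begin{cases}1,&d\le r_0,\\ \eta,&d>r_0,\end{cases}\qquad
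a(d)=\frac{g(d)^2}{4\theta(d)},
$$

with $g(\infty)=a(\infty)=0$. Let $d^-$ be the distance from $x$ to the nearest hole on its left, and $d^+$ the distance from $x+1$ to the nearest hole on its right. Define

$$
G=g(d^-)-g(d^+),\qquad \theta_x=\max\{\theta(d^-),\theta(d^+)\}.
$$

Both commute with $T_x$, and $1-\theta_x=(1-\eta)I_x$.

The $2\times2$ matrix with diagonal entries $2\theta_x\pm G+G^2/(4\theta_x)$ and off-diagonal entries $-2\theta_x$ has positive trace and determinant $G^4/(16\theta_x^2)\ge0$. Also $G^2\le g(d^-)^2+g(d^+)^2$. Hence

$$
T_x\ge(1-\eta)I_xT_x+\Pi_x\big[G\,(\chi_{x+1}-\chi_x)-a(d^-)-a(d^+)\big].\tag{A2}
$$

*Collecting the diagonal terms.* Split each attraction $w/d_j^3$ equally between its two holes. Consider a hole at $x$ whose preceding hole is at distance $d$. The terms of (A2) involving $d^-$ assign to it

- $g(d-1)-a(d-1)$ if $n_{x-1}=2$;
- $-g(d)-a(d)$ if $n_{x+1}=2$.

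Including its share $-w/(2d^3)$, the total is bounded below by

$$
\begin{aligned}
B(d)&=g(d-1)-g(d)-a(d-1)-a(d)-\frac w{2d^3}&&\text{if }n_{x-1}=2,\\
-c_1&=-g(1)-a(1)-\frac w2&&\text{if }n_{x-1}=1,\\
-c_2&=-\sup_{d\ge2}\Big[g(d)+a(d)+\frac w{2d^3}\Big]&&\text{if }n_{x-1}=0.
\end{aligned}
$$

In the last two cases we charge the cost to the defect $(x-1,x)$. The terms involving $d^+$ are the mirror images of these. The defect blocks of $h_x$ then become

$$
\begin{pmatrix}2-c_2&-1\\-1&2-c_2\end{pmatrix},\qquad
\begin{pmatrix}2V&-\sqrt2&0\\-\sqrt2&4-2c_1&-\sqrt2\\0&-\sqrt2&2V\end{pmatrix},\tag{A3}
$$

in the bases $(01,10)$ and $(20,11,02)$. They are positive definite if $c_2<1$ and $V(2-c_1)>1$.

*Checking the constants.* First put $\kappa=0$ and $\theta\equiv1$. Then $g(1)=2w/15$ and $g(2)=6w/125$. For $w\le9/4$ we find $c_2<0.26$ and

$$
B(2)\ge0.0228\,w-0.0051\,w^2>0.011\,w .
$$

For $d\ge3$ we use $g(d-1)-g(d)\ge0.6\,w/d^3$ and $d^3/(d-\frac12)^4\le0.6912$. These give

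$$
B(d)\ge\frac{0.1\,w}{d^3}-\frac{0.045\,w^2}{(d-\frac12)^4}\ge\frac{0.03\,w}{d^3}.
$$

The condition $V(2-c_1)>1$ reads

$$
w\Big(2-\frac{19w}{30}-\frac{w^2}{225}\Big)>\zeta(3)=1.20205\ldots
$$

The left side is concave for $w>0$. It exceeds $1.204$ at $w=13/16$ and $1.243$ at $w=9/4$, so the condition holds on the whole interval.

Now restore $\theta$. This lowers $B(d)$ by $O(\eta^{-1}d^{-4})$, and only for $d>r_0$. For large $r_0$ we still have $B(d)\ge0.02\,w/d^3$ and $c_2<0.26$.

Restoring $\kappa$ changes $B(d)$ by

$$
\frac{\kappa}{d(d-1)}-O\Big(\frac{\kappa}{\eta d^{3}}\Big)-O\Big(\frac{\kappa^2}{\eta d^{2}}\Big).
$$

For small $\kappa$ we thus have $B(d)\ge\kappa/(2d^2)$, and the matrices (A3) remain uniformly positive definite.

Every distance $d_j$ either receives a term $B(d_j)$ or ends at a defect. In the second case, $d_j^{-2}\le1$ is covered by part of that defect's energy. This proves (7). ∎

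## Appendix B: Proof of Lemma 2

We use the box method of Lieb and Yngvason [15]. Fix $\eta$, and let $b=\lceil M\Delta^{-1/2}\rceil$ with $M$ large.

The right side of (7) conserves the positions of the empty sites, so we may fix them. Divide each maximal occupied interval into boxes of $b$ sites and a shorter remainder. The remainder contributes at least $-\Delta b$. For small $\Delta$, this is covered by the two defects at the ends of the interval.

In each box keep the operator

$$
Q=(1-\eta)\mathcal T+c\sum_jd_j^{-2},\qquad \mathcal T=\sum_xI_xT_x .
$$

Only distances inside the box are included, and only bonds whose $r_0$-neighborhood lies in the box. Different boxes then decouple.

Suppose the box contains $m$ holes. If $m\le3$, then $Q-\Delta m\ge-3\Delta$. Otherwise it suffices to consider normalized states $\psi$ with $\langle Q\rangle<\Delta m$. Since $\sum_jd_j^{-2}\ge(m-1)^3/b^2$, this forces $m\le m_0$, with $m_0$ independent of $\Delta$.

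Let $d=\min_jd_j$. Define $f(d)=0$ for $d\le r_0+1$, and otherwise

$$
f(d)=\min\Big\{1,\ \frac{\ln[d/(r_0+1)]}{\ln S}\Big\}.
$$

A hop changes $f$ by at most $2/(d\ln S)$, and each configuration allows at most $2m_0$ hops. Therefore

$$
\langle f\psi|\mathcal T|f\psi\rangle\le(1+\eta)\langle\mathcal T\rangle+\frac{Cm_0}{\eta\ln^2S}\langle d^{-2}\rangle .
$$

Choose $S$, independently of $\Delta$, so that the last term is at most $c\langle d^{-2}\rangle$. Then

$$
\langle Q\rangle\ge\frac{1-\eta}{1+\eta}\,\langle f\psi|\mathcal T|f\psi\rangle .
$$

Moreover, $1-\|f\psi\|^2\le(r_0+1)^2S^2\langle d^{-2}\rangle\to0$ as $\Delta\to0$.

On the support of $f$, at most one hole lies in each of the two frozen end zones of $r_0$ sites. No two holes are adjacent, and $I_x=1$ on every retained bond that carries a hole. On $f\psi$, the form $\mathcal T$ therefore equals that of at least $m-2$ free fermions with Neumann levels $4[1-\cos(\pi j/b')]$, where $j=0,1,\dots$ and $b'\le b$. Consequently

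$$
\langle Q\rangle-\Delta m\ge[1-o(1)]\,\frac{1-\eta}{1+\eta}\,\frac{2\pi^2(m-3)^3}{3b^2}-\Delta m .
$$

Minimizing over $m$ gives the lower bound

$$
-\big[1+O(\eta)+O(1/M)+o(1)\big]\,\gamma\Delta^{3/2}b .
$$

The total length of the boxes is at most $N_1+N_2$. Letting $\Delta\to0$, then $M\to\infty$, and then $\eta\to0$ proves the lemma. ∎

## Appendix C: Proof of Lemma 3

The idea is to cut the state where it is locally polarized, as in the analysis of XXZ droplets by Nachtergaele and Starr [16]. We use Lemma 1 with $\eta=1/2$ and write $A=K+\varepsilon N\ge0$.

Let $N_>$ count the particles to the right of a cut. We first claim that

$$
K^\alpha_>+\varepsilon N_>\ge0,\qquad\alpha=0,2.\tag{C1}
$$

For $\alpha=0$ this is the definition of $\varepsilon$. For $\alpha=2$, suppose that a state of definite particle number violates it. Joining that state to its mirror image by (3) would give $\langle A\rangle<0$, which is impossible.

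Now take a normalized $N$-particle state with $\langle A\rangle\le1$, and let $m=\lfloor\delta^{-1/2}\rfloor$. Apply (11) with a smooth partition of unity in $x_1$, on the scale $m$. At an energy cost of at most $C/m^2$, and after a translation, we may assume $1\le x_1\le m$.

*Choosing the cut.* First cut at $3m$ with $\alpha=0$. Equations (3), (7) and (C1), together with $3m\delta\le C$, give

$$
\Big\langle N_{\rm d}+\sum_jd_j^{-2}\Big\rangle\le C
$$

for the part of the chain in $[1,3m]$. If this part contains $h\ge1$ holes, then $\sum_jd_j^{-2}\ge(h-1)^3/(3m)^2$. Its expected number of holes is therefore at most $Cm^{2/3}$.

Put $R=\lfloor m^{1/6}\rfloor$. Call the window $[x-R,x+R]$ *bad* unless it is entirely empty or entirely packed. A bad window contains a hole or a defect. Averaging over $x\in(m,2m]$, we find a position whose window is bad with probability

$$
P\le CRm^{-1/3}\le Cm^{-1/6}.
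$$

*Cutting at $x$.* Write $\psi=\psi_2+\psi_0$, where $n_x=2$ in $\psi_2$ and $n_x\ne2$ in $\psi_0$. The hopping terms adjacent to $x$ annihilate every configuration whose window is not bad. Hence the cross terms between $\psi_2$ and $\psi_0$, and the hopping across the cut, contribute at most $C\sqrt P$.

Apply (3) to $\psi_\alpha$ with the corresponding $\alpha$. The expected attraction across the cut is at most $C(R^{-1}+P)$. The right part is nonnegative by (C1).

The left part contains the particle at $x_1$, so the bond $(x_1-1,x_1)$ is a defect. It also contains at most $2m$ holes. Lemma 1 then gives $K^\alpha_<\ge c-2m\delta$.

Altogether, the original state satisfies

$$
\langle A\rangle\ge c-C\big(m^{-2}+R^{-1}+\sqrt P+m\delta\big).
$$

The bracket tends to zero with $\delta$, uniformly in $N$ and $w$. The lemma follows with $\sigma=\min\{1,c/2\}$. ∎
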